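\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fact}[1]{\par\medskip\noindent\textbf{(#1)}\ }
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }
\begin{document}
\title{\bf Coarse Rigidity of Euclidean Buildings\\ by Cycles and Thick Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the rigidity theorems of Kramer and Weiss.
A coarse equivalence of Euclidean buildings induces an isomorphism of their
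buildings at infinity. In the absence of tree factors this isomorphism comes,
after rescaling, from an isometry. On each factor other than a cone the isometry
is unique and close to the given map. The tools are mod~$2$ homology of
polyhedra and reflections in walls. Metric completeness is not needed.
\end{abstract}

We give a simpler proof of three theorems of Kramer and Weiss \cite{KW} on trees
and Euclidean buildings. The spaces need not be discrete, locally compact,
Moufang or metrically complete, so the statements include the extension by
Schillewaert and Struyve \cite[Appendix]{KW}. We write $\partial X$ for the
spherical building at infinity of $X$ with respect to the complete apartment
system.

\medskip\noindent\textbf{Theorem I\ }
{\em Let $f:X\to Y$ be a coarse equivalence of leafless $\RR$-trees with at least
three ends. Suppose that a group $G$ acts on both trees by isometries,
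$2$-transitively on $\partial X$, and that the bijection
$\partial f:\partial X\to\partial Y$ is equivariant. Then $\partial f$ is induced
by an equivariant homothety $h:X\to Y$. If $X$ has more than one branch point,
then $h$ is unique and lies at finite distance from $f$.}

\medskip\noindent
We prove this in \ref{ThmI}, allowing Euclidean factors as well.

\medskip\noindent\textbf{Theorem II\ }
{\em Let $f:X\times\RR^m\to Y\times\RR^{m'}$ be a coarse equivalence, where $X$
and $Y$ are Euclidean buildings with $\partial X$ and $\partial Y$ thick. Then
$m=m'$, and exactly one simplicial isomorphism $f_*:\partial X\to\partial Y$ has
the following property: if $A\subseteq X$ and $A'\subseteq Y$ are apartments with
$\partial A'=f_*\partial A$, then the Hausdorff distance between
$f(A\times\RR^m)$ and $A'\times\RR^m$ is finite. This distance is bounded
independently of $A$.}

\medskip\noindent
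See \ref{ThmII}. The main result is the next one.

\medskip\noindent\textbf{Theorem III\ }
{\em In Theorem II, suppose that none of the irreducible factors $X_j$ of $X$ is
a tree. Then the irreducible factors $Y_j$ of $Y$ can be numbered and rescaled so
that there are isometries $h_j:X_j\to Y_j$ whose product $h:X\to Y$ satisfies
$(h\times\id)_*=f_*$. If $X_j$ is not the Euclidean cone over its boundary, then
$h_j$ is unique, and the distance from $h_j(x_j)$ to the $Y_j$-coordinate of
$f(x,v)$ is bounded on $X\times\RR^m$.}

\medskip\noindent
This is \ref{ThmIII}. Grouping the factors gives \cite[Thm.~III and 5.21]{KW}.

For Moufang and for locally finite buildings such results go back to Kleiner and
Leeb \cite{KL} and to Leeb \cite{Le}. The proof in \cite{KW} has two halves. The
first shows that apartments are coarsely preserved, using asymptotic cones and
the topological rigidity of apartments. The second studies projectivity groups,
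reconstructs trees from their bounded isometry groups, and applies Tits' theorem
on ecological isomorphisms \cite[Thm.~2]{Ti}. We use none of these results.

There are other approaches to the first half, through the structure of
quasiflats \cite{EF,Wo,Hu,KLa}. The closest to ours is the method of support sets
of Bestvina, Kleiner and Sageev \cite{BKS}, who pointed out that it applies to
buildings. Huang \cite{Hu} obtained a short proof of the quasiflat theorem for
buildings by extending the method to finite-dimensional CAT$(0)$ spaces and
constructing a cycle in the Tits boundary. Our Lemmas \ref{Support} and
\ref{Extension} adapt arguments from \cite{BKS}. The simplification is that even
in a nondiscrete building a quasiflat can be moved into a locally finite
polyhedron, and that the relevant sectors are then found by counting central
rays. Recovering chambers from coarse intersections of flats is a standard idea
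\cite{KL,Hu,KLa}.

For the second half we know of no earlier proof in this generality that avoids
Tits' theorem. We follow a thick wall of $X$ and its counterpart in $Y$
\emph{as a pair}. The positions of such pairs form a subset of $\RR^2$ which is
closed under point reflections, and coarse monotonicity forces this set onto a
line. Its slope is the scaling factor, and the isometry can be written down on
each apartment. The reflection of thick walls in a single building is
\cite[4.19]{KW}; Step~3 of \ref{HigherRank} plays the role of Knarr's
$2$-transitivity theorem \cite{Kn}; and the proof of \ref{ThmI} runs the argument
of \cite[2.3]{KW} in two trees at once. The principle that a pattern of
hyperplanes forces a quasi-isometry to be nearly affine appears in \cite{MSW,FW}.

\medskip\noindent\textbf{Outline of the paper\ }
Section~1 lists the foundational facts about buildings that we assume.
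In Section~2 we show that a top-dimensional quasiflat is close to a finite union
of sectors, and in Section~3 we deduce Theorem~II. In Section~4 we construct the
isometry, assuming one condition on pairs of walls. In Section~5 we check this
condition for trees and in higher dimensions, which gives Theorems~I and~III.

\section{Euclidean buildings}

\begin{Num}\textbf{Coarse notions\ }
For subsets of a metric space we write $U\preceq V$ if $U$ lies in the
$r$-neighborhood of $V$ for some $r$, and $U\approx V$ if
$U\preceq V\preceq U$. A map $q$ is a \emph{$\kappa$-quasi-isometric embedding} if
\[
\kappa^{-1}d(x,y)-\kappa\leq d(q(x),q(y))\leq\kappa\,d(x,y)+\kappa .
\]
A map $f$ is a \emph{coarse equivalence}, with \emph{coarse inverse} $g$, if both
maps send sets of uniformly bounded diameter to sets of uniformly bounded
diameter, and both composites are at finite distance from the identity. If the
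spaces are geodesic, then cutting geodesics into pieces of length at most $1$
shows that $f$ and $g$ are quasi-isometric embeddings. A \emph{homothety} is a
bijection that multiplies all distances by a constant $\lambda>0$, its
\emph{ratio}.
\end{Num}

\begin{Num}\textbf{Spherical buildings\ }
\label{Spherical}
Subcomplexes always contain the empty simplex. A \emph{root} is one of the two
halves into which a wall cuts an apartment. We need the following facts
\cite[Ch.~4]{AB}.

\fact{S1} The apartments are the convex hulls of pairs of opposite chambers, so
simplicial isomorphisms preserve them. They are closed under projections, and two
of them meet in an intersection of roots. Every apartment contains a chamber
opposite any given chamber.

\fact{S2} If a chamber $e$ lies outside a root $\rho$ and has a panel in the wall
of $\rho$, then some apartment contains $\rho$ and $e$.

\medskip\noindent
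In a thick building it follows that each root of an apartment is its intersection
with a second apartment. Hence each simplex, with its faces, is an intersection
of finitely many apartments.
\end{Num}

\begin{Num}\textbf{Euclidean buildings\ }
Let $X$ be a Euclidean building in the sense of Tits \cite{Ti}, of dimension $n$,
with finite Weyl group $W$ and affine Weyl group $W\ltimes\RR^n$. We use the
complete apartment system. The following facts hold without metric completeness;
see \cite[\S\S1--2]{Par} and \cite{Rou}, and \cite{BS} for (E3) and (E4).

\fact{E1} $X$ is CAT$(0)$. Its apartments are the subsets isometric to $\RR^n$.
Any two points, and any geodesic ray, lie in an apartment. A nonempty
intersection of two apartments is cut out by finitely many half-apartments, and
on it the charts differ by an element of $W\ltimes\RR^n$.

\fact{E2} The $\approx$-classes of Weyl simplices (sectors and their faces) form a
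spherical building $\partial X$, and $A\mapsto\partial A$ is a bijection on
apartments. Each simplex $a\in\partial X$ has a unique representative $[p,a)$ with
a given tip $p$, where $[p,\varnothing)=\{p\}$. If $p\in A$ and $a\in\partial A$,
then $[p,a)\subseteq A$. Two sectors representing the same chamber share a
subsector.

\fact{E3} The germs $a_p$ at $p$ of the sets $[p,a)$ form a spherical building
$X_p$. If $p\in A$, then $a\mapsto a_p$ maps $\partial A$ isomorphically onto an
apartment of $X_p$. If the chambers $c_p$ and $d_p$ are opposite, then $[p,c)$ and
$[p,d)$ are opposite sectors of some apartment.

\fact{E4} If two apartments meet in a half-apartment with wall $M$, then their
union consists of three half-apartments glued along $M$, any two of which form an
apartment. We call this union a \emph{tripod}.

\fact{E5} The decomposition of $W$ into irreducible factors gives a metric
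product $X=\prod X_j$ of Euclidean buildings. The apartments of $X$ are the
products of apartments, and $\partial X$ is the join of the $\partial X_j$.

\medskip\noindent
The \emph{central ray} of a sector is the ray from its tip that makes equal angles
with all its walls. For a finite set $K$ of simplices of $\partial X$ we put
$[p,K)=\bigcup_{a\in K}[p,a)$. The next two lemmas are well known.
\end{Num}

\begin{Lem}
\label{Cover}
Let $p,y\in X$. If $b,c$ are chambers such that $p\in[y,b)$ and $c_y$ is opposite
$b_y$, then $y\in[p,c)$. In particular $A\subseteq[p,\partial A)$ for every
apartment $A$.

\proof
By (E3) the sectors $[y,b)$ and $[y,c)$ have the form $y-C$ and $y+C$ in some
apartment. Now $p\in y-C$ means $y\in p+C=[p,c)$. For the second claim let
$y\in A$. Choose $b$ with $p\in[y,b)$ by (E1), and then $c\in\partial A$ with
$c_y$ opposite $b_y$ by (E3) and (S1).
\qed
\end{Lem}

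\begin{Lem}
\label{Meet}
Let $K_1,K_2$ be finite subcomplexes of $\partial X$. If $U\preceq[p,K_1)$ and
$U\preceq[p,K_2)$, then $U\preceq[p,K_1\cap K_2)$. Moreover, $[p,K_1)\preceq[p,K_2)$
holds only if $K_1\subseteq K_2$.

\proof
Splitting $U$ into finitely many parts, we may assume that $U\preceq[p,a_i)$ for
simplices $a_i\in K_i$. Both simplices lie in some $\partial A$, and we may move
$p$ into $A$. Then the $[p,a_i)$ are polyhedral cones in a Euclidean space which
meet in $[p,a_1\cap a_2)$, so $U\preceq[p,a_1\cap a_2)$. If
$[p,K_1)\preceq[p,K_2)$ and $a\in K_1-K_2$, the first claim puts $[p,a)$ within
bounded distance of the union of its proper faces. This is false.
\qed
\end{Lem}

\section{Quasiflats}

In this section $Z=X\times\RR^m$. By an apartment of $Z$ we mean a set
$A\times\RR^m$, and $\dim Z=n+m$. Homology has coefficients in $\ZZ/2$.

\begin{Num}\textbf{Polyhedra and cycles\ }
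A \emph{cell} is a compact convex polytope in an apartment of $Z$. By (E1), a
nonempty intersection of two cells is a cell, on which the two affine structures
agree. A \emph{polyhedron} is the union of a family of cells such that each
bounded set meets only finitely many of them. Closed bounded subsets of a
polyhedron are compact. In particular a polyhedron is complete, even if $Z$ is
not. By elementary PL topology \cite[Ch.~III]{Hud} it has a locally finite
triangulation by cells, in which finitely many given subpolyhedra are
subcomplexes.

Let $N=\dim Z$. A \emph{cycle} is a polyhedron which is a union of $N$-simplices,
with each $(N-1)$-simplex lying in an even number of them. This does not depend on
the triangulation. A polyhedron $P$ has no simplices of dimension greater than
$N$. So its locally finite homology vanishes above degree $N$, and each class in
$H_N^{\mathrm{lf}}(P)$ is represented by exactly one cycle $S\subseteq P$.
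\end{Num}

\begin{Lem}
\label{Support}
Let $q:\RR^N\to Z$ be a $\kappa$-quasi-isometric embedding, with $N\geq\dim Z$.
Then $N=\dim Z$, and there is a cycle $S$ whose Hausdorff distance from $q(\RR^N)$
is bounded in terms of $\kappa$ and $N$.

\proof
All bounds in this proof depend only on $\kappa$ and $N$. Triangulate $\RR^N$ by
subdividing the unit cubes, and order the vertices. Define a continuous map
$\hat q:\RR^N\to Z$ which agrees with $q$ on the vertices, by induction over the
skeleta: on a simplex $\sigma$, take the geodesic cone from the image of the first
vertex over the map on the opposite face. Balls are convex, so $\hat q$ is at
bounded distance from $q$.

Each set $\hat q(\sigma)$ lies in finitely many apartments. Indeed, by induction
this holds for the base of the cone. By \ref{Cover} the base then lies in finitely
many of the convex sets $[p,c)\times\RR^m$, where $p$ is the $X$-coordinate of the
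cone point, and hence so does the cone. Thus we can cover $\hat q(\sigma)$ by
finitely many cells of bounded diameter which meet it. As $\sigma$ varies, these
cells form a polyhedron $P\supseteq\hat q(\RR^N)$ in a bounded neighborhood of
$q(\RR^N)$. Define $\psi:P\to\RR^N$ by
\[
\psi_i(z)=\inf\{x_i+\kappa\,d(z,q(x))\mid x\in\RR^N\},\qquad i=1,\ldots,N.
\]
This formula defines a $\kappa$-Lipschitz function on all of $Z$, with
$x_i-\kappa^2\leq\psi_i(q(x))\leq x_i$. So $\psi\circ\hat q$ is at bounded distance
from the identity. Every $z\in P$ is near some $q(x)$, hence near $q(\psi(z))$. It
follows that $\psi$ and $\hat q$ are proper, and $\psi\circ\hat q$ is properly
homotopic to the identity.

Therefore $\psi_*$ maps $\hat q_*[\RR^N]\in H_N^{\mathrm{lf}}(P)$ to the fundamental
class $[\RR^N]\neq0$. This forces $N=\dim Z$. Let $S\subseteq P$ be the cycle
representing $\hat q_*[\RR^N]$. The fundamental class is not carried by a proper
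closed subset, so $\psi(S)=\RR^N$. Thus every $q(x)$ equals $q(\psi(z))$ for some
$z\in S$, and is at bounded distance from $z$.
\qed
\end{Lem}

\begin{Lem}
\label{Extension}
Let $S$ be a cycle, $y\in S$, and $x\in Z-\{y\}$. The geodesic from $x$ to $y$
extends to a ray which, from $y$ on, lies in $S$.

\proof
Triangulate $S$ with $y$ as a vertex, and let $\sigma$ be the sum of the
$N$-simplices containing $y$, where $N=\dim Z$. Then $\partial\sigma$ lies in the
link of $y$. By \ref{Cover}, $\sigma$ lies in a finite union $P$ of sets
$[p,c)\times\RR^m$, where $p$ is the $X$-coordinate of $x$. This polyhedron is
star-shaped about $x$, hence contractible. Since it has no $(N+1)$-simplices,
$\sigma$ is nonzero in $H_N(P,P-\{y\})$.

The geodesic cone from $x$ over $\partial\sigma$ is a singular chain in $P$ with
the same boundary as $\sigma$. If it missed $y$, its sum with $\sigma$ would be
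nonzero in $H_N(P,P-\{y\})$, and hence in $H_N(P)=0$. So $y\in[x,z]$ for some $z$
in the link, and $[y,z]$ lies in a simplex of $S$. We have shown that the geodesic
can be prolonged inside $S$. As $S$ is complete, a maximal prolongation is a ray.
\qed
\end{Lem}

\begin{Prop}
\label{Sectors}
For the cycle $S$ in \ref{Support} there is a finite set $\Gamma$ of chambers of
$\partial X$ such that, for every $p\in X$,
\[
S\subseteq[p,\Gamma)\times\RR^m\quad\text{and}\quad S\approx[p,\Gamma)\times\RR^m .
\]

\proof
If $n=0$, the only nonempty cycle is $Z$, so assume $n\geq1$. Let $\Gamma$ be the
set of chambers $c$ for which $S$ contains a ray $\xi\times\{v\}$, where $\xi$ is
the central ray of a sector representing $c$.

\step{Step 1. $\Gamma$ is finite.}
Take such rays $\xi_i\times\{v_i\}$ for $k$ distinct chambers. Any two chambers lie
in an apartment of $\partial X$, so $d(\xi_i(t),\xi_j(t))\geq\eps t-O(1)$ for
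$i\neq j$, where $\eps>0$ depends only on the Weyl chambers of $\RR^n$. Choose
$x_i(t)\in\RR^N$ with $q(x_i(t))$ at bounded distance from $(\xi_i(t),v_i)$. For
large $t$, the $k$ points $x_i(t)/t$ lie in the ball of radius $2\kappa$ about $0$
and are pairwise at least $\eps/(2\kappa)$ apart. This bounds $k$.

\step{Step 2. $S\subseteq[p,\Gamma)\times\RR^m$.}
Let $(y,v)\in S$. Choose a chamber $b$ with $p\in[y,b)$, and a point $x\neq y$ on
the central ray of $[y,b)$. Extend the geodesic from $(x,v)$ to $(y,v)$ as in
\ref{Extension}. The resulting ray has constant second coordinate, so it lies in
$B\times\{v\}$ for an apartment $B$. A half-apartment containing $[y,x]$ in an
apartment through $[y,b)$ contains the germ $b_y$. Hence $B$ contains $b_y$ by
(E1). Beyond $y$, our ray is therefore the central ray of the sector
$[y,c)\subseteq B$ whose germ is opposite $b_y$. So $c\in\Gamma$, and $y\in[p,c)$
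by \ref{Cover}.

\step{Step 3. $[p,c)\times\RR^m\preceq S$ for $c\in\Gamma$.}
By \ref{Meet}, the other sectors $[p,d)$ with $d\in\Gamma$ meet $[p,c)$ only within
bounded distance of its proper faces. So $[p,c)$ has a subsector whose interior $U$
misses all of them. Then $U\times\RR^m$ is a connected $N$-manifold, open in the
polyhedron $[p,\Gamma)\times\RR^m$. By (E2), the central ray of any sector
representing $c$ enters $U$, so $S$ meets $U\times\RR^m$. Triangulate the
polyhedron with $S$ as a subcomplex. An $(N-1)$-simplex meeting $U\times\RR^m$ lies
in exactly two $N$-simplices, and $S$ contains both or neither. By connectedness,
$S\supseteq U\times\RR^m$. Finally, $U\approx[p,c)$.
\qed
\end{Prop}

\section{Coarse equivalences and the building at infinity}

The following is Theorem II.

\begin{Thm}
\label{ThmII}
Let $\partial X$ and $\partial Y$ be thick, and let
$f:X\times\RR^m\to Y\times\RR^{m'}$ be a coarse equivalence. Then $m=m'$, and there
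is a simplicial isomorphism $\phi=f_*:\partial X\to\partial Y$ with
\[
f([p,a)\times\RR^m)\approx[p',\phi a)\times\RR^m
\qquad(a\in\partial X,\ p\in X,\ p'\in Y).
\]
For an apartment $A$, define $A'$ by $\partial A'=\phi\,\partial A$. There is a
constant $r$ such that $f(A\times\RR^m)$ and $A'\times\RR^m$ have Hausdorff distance
at most $r$ for all $A$. No other isomorphism makes all these distances finite.

\proof
Let $g$ be a coarse inverse of $f$. The restrictions of $f$ and $g$ to apartments
are $\kappa$-quasi-isometric embeddings for a single $\kappa$. Applying
\ref{Support} to an apartment of the space of larger dimension shows that
$\dim X+m=\dim Y+m'$.

Call a subset of $X\times\RR^m$ \emph{conical} if it is
$\approx[p,K)\times\RR^m$ for a finite subcomplex $K$, and likewise for $Y$. By
\ref{Meet}, the poset of $\approx$-classes of conical sets is the poset of finite
subcomplexes. Moreover, $K_1\cap K_2$ gives a greatest lower bound for $\preceq$
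among \emph{all} subsets. The map $f$ is an order isomorphism on the
$\approx$-classes of all subsets, so it preserves greatest lower bounds and finite
unions. By \ref{Sectors} it sends apartments to conical sets. By thickness, every
finite subcomplex is a finite union of finite intersections of apartments
(\ref{Spherical}). Hence $f$ sends all conical sets to conical sets, and so does
$g$.

We obtain an isomorphism between the posets of finite subcomplexes. The simplices,
taken with their faces, are the subcomplexes that are not a union of two smaller
ones. So this isomorphism comes from a simplicial isomorphism $\phi$ with the
displayed property. In particular $\dim X=\dim Y$, and thus $m=m'$.

Now $f(A\times\RR^m)\approx A'\times\RR^m$. Let $S$ and $\Gamma$ be given by
\ref{Support} and \ref{Sectors} for the restriction of $f$ to $A\times\RR^m$. By
\ref{Meet}, $\Gamma$ is the set of chambers of $\partial A'$. Taking $p\in A'$ in
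\ref{Sectors} gives $S\subseteq A'\times\RR^m$. Therefore $f(A\times\RR^m)$ lies in
a neighborhood of $A'\times\RR^m$ of radius independent of $A$. The same argument
for $g$, followed by an application of $f$, gives the reverse inclusion.

A second isomorphism with the stated property agrees with $\phi$ on the set of
apartments, by \ref{Meet}. Simplices are intersections of apartments, so it equals
$\phi$.
\qed
\end{Thm}

\section{Thick walls}

We keep the notation of \ref{ThmII}, with $r$ chosen to work for $g$ as well. We
write $f_Y$ for the $Y$-coordinate of $f$, and number the irreducible factors so
that $\phi\,\partial X_j=\partial Y_j$.

\begin{Num}\textbf{Transports\ }
\label{Transports}
Two apartments $A,B$ are \emph{adjacent} if $\partial A\cap\partial B$ is a root.
By (E2) and (E1), $A\cap B$ is then a half-apartment. The \emph{transport}
$\tau:A\to B$ is the isometry that fixes $A\cap B$ pointwise.

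Let $e\notin\partial A$ be a chamber with a panel in $\partial A$. By (S2) and (E4)
there is a tripod $D_1\cup D_2\cup E$ with $A=D_1\cup D_2$, such that $e$ lies at
infinity in $E$ and the panel lies at infinity in the wall $D_1\cap D_2$. We denote
this wall by $M(A,e)$. It has a local description:
\begin{equation}
\label{Local}
M(A,e)=\{x\in A\mid\text{the germ $e_x$ is not contained in $A$}\}.
\end{equation}
Indeed, if $x$ is on the wall, then $[x,e)\subseteq E$. If $x$ is interior to $D_i$,
then $[x,e)$ lies in the apartment $D_i\cup E$, so its germ lies in $D_i$.

We also note that the composite of the three transports
\begin{equation}
\label{Three}
D_1\cup D_2\to D_1\cup E\to D_2\cup E\to D_1\cup D_2
\end{equation}
is the reflection $s_M$ of $A$ in the wall $M=D_1\cap D_2$.
\end{Num}

\begin{Lem}
\label{Chain}
Two apartments $A,B$ containing a point $x$ are joined by a finite sequence of
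apartments containing $x$ in which consecutive terms are adjacent.

\proof
By (E3) and (S1) there are chambers $c\in\partial A$ and $d\in\partial B$ with
opposite germs at $x$. An apartment containing $[x,c)$ and $[x,d)$ shares a chamber
at infinity with each of $A$ and $B$. So we may assume that $\partial A$ and
$\partial B$ share a chamber, and that $A\neq B$.

Choose chambers $c\in\partial A\cap\partial B$ and $e\in\partial B-\partial A$ with a
common panel. Form the tripod of \ref{Transports}, with $c$ at infinity in $D_1$.
The projection of a chamber of $\partial A\cap\partial B$ to the panel lies in both
apartments, so it is $c$. Hence all these chambers lie at infinity in $D_1$. The
apartment $A_1=D_1\cup E$ is thus adjacent to $A$ and shares more chambers with $B$
than $A$ does.

If $x\notin A_1$, then $x$ is interior to $D_2$. The transport $A\to D_2\cup E$ is
then the identity near $x$ and maps $[x,c)$ to $[x,e)$, so $c_x=e_x$. This
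contradicts (E3) for $B$. Hence $x\in A_1$, and we finish by induction.
\qed
\end{Lem}
Since any two apartments meet a third one, any two are joined by a sequence of
adjacent apartments.

\begin{Num}\textbf{Matched pairs\ }
\label{Matched}
If $A,B$ are adjacent, then so are $A',B'$. We call the wall $M$ of $A\cap B$,
together with the wall $M'$ of $A'\cap B'$, a \emph{matched pair} $(M,M')$ of $A$.
(We do not know yet that $M$ determines $M'$.) Equivalently, the matched pairs are
the pairs $(M(A,e),M(A',\phi e))$. The three apartments of the tripod $A\cup B$
correspond under $\phi$ to those of $A'\cup B'$. Consider the following condition.

\fact{T} For all adjacent $A,B$, with transports $\tau:A\to B$ and
$\tau':A'\to B'$, and every matched pair $(L,L')$ of $A$, the pair
$(\tau L,\tau'L')$ is a matched pair of $B$.

\medskip\noindent
By (\ref{Three}), applied in $X$ and in $Y$, it implies:

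\fact{R} If $(M,M')$ and $(L,L')$ are matched pairs of $A$, then so is
$(s_ML,s_{M'}L')$.
\end{Num}

\begin{Num}\textbf{Coordinates\ }
The isomorphism $\phi:\partial A\to\partial A'$ preserves the Coxeter matrix, hence
the angles between the walls of a chamber. It is therefore induced by a unique
linear isometry of the translation spaces. After choosing origins we may identify
both $A$ and $A'$ with one Euclidean space $V$, so that $\phi$ becomes the identity
at infinity.

Let $\Phi\subseteq V$ be the set of unit normals of walls, and write
$\alpha(x)=\langle\alpha,x\rangle$. The factors $X_j$ give decompositions
$V=\bigoplus V_j$ and $\Phi=\bigcup\Phi_j$. The set $\Phi_j$ spans $V_j$, and any two
of its elements are joined by a sequence in which consecutive terms are not
orthogonal. For $\alpha\in\Phi$ put
\[
\Pi_\alpha=\bigl\{(t,t')\in\RR^2\bigm|(\{\alpha=t\},\{\alpha=t'\})
\text{ is a matched pair of }A\bigr\}.
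\]
This set is nonempty by thickness, and $\Pi_{-\alpha}=-\Pi_\alpha$.
\end{Num}

\begin{Lem}
\label{Side}
Let $x\in A$ and $v\in\RR^m$, and let $y$ be the point of $A'$ nearest to
$f_Y(x,v)$. If $(t,t')\in\Pi_\alpha$ and $\alpha(x)\geq t$, then
$\alpha(y)\geq t'-2r$.

\proof
The tripod of the matched pair contains an apartment $B$ with
$A\cap B=\{\alpha\geq t\}$ and $A'\cap B'=\{\alpha\geq t'\}$. As $x\in A\cap B$, the
point $f_Y(x,v)$ is within $r$ of both $A'$ and $B'$, so $d(y,B')\leq2r$. In the
tripod $A'\cup B'$, a geodesic from $A'-B'$ to $B'$ meets the wall $\{\alpha=t'\}$.
\qed
\end{Lem}

\begin{Prop}
\label{Rigid}
Assume {\rm(T)}.

(i) There are homotheties $h_j:X_j\to Y_j$ whose product $h$ maps each apartment
$A$ onto $A'$.

(ii) If $X_j$ is not the Euclidean cone over its boundary, then the distance from
$h_j(x_j)$ to the $Y_j$-coordinate of $f(x,v)$ is bounded on $X\times\RR^m$.

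(iii) Let $k:X\to Y$ be an isometry for some rescaling of the $Y_j$, with
$k(A)\approx A'$ for all $A$. Then $k$ is a product of homotheties
$k_j:X_j\to Y_j$. We have $k_j=h_j$ if $X_j$ is as in (ii), and also if $k_j$ and
$h_j$ have the same ratio.

\proof
\emph{Step 1. One apartment.}
Choose matched pairs $(M_i,M_i')$ of $A$ parallel to the $n$ walls of a sector, and
take $\bigcap M_i$ and $\bigcap M_i'$ as origins. The pairs $(s_{M_i},s_{M_i'})$
generate $W$, acting in the same way on $A$ and $A'$. By (R) we get
$\Pi_{w\alpha}=\Pi_\alpha$ and $0\in\Pi_\alpha$ for all $w\in W$ and $\alpha\in\Phi$.
In particular $\Pi_\alpha=-\Pi_\alpha$. The reflection in $\{\beta=u\}$ maps
$\{\alpha=t\}$ to $\{s_\beta\alpha=t-2\langle\alpha,\beta\rangle u\}$, where
$s_\beta\in W$ is its linear part. So (R) gives
\begin{equation}
\label{Add}
\Pi_\alpha-2\langle\alpha,\beta\rangle\,\Pi_\beta\subseteq\Pi_\alpha
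\qquad(\alpha,\beta\in\Phi).
\end{equation}
Taking $\beta=\alpha$, we see that $\Pi_\alpha$ contains the subgroup $H$ of $\RR^2$
generated by $2\Pi_\alpha$.

Let $(t,t')\in H$ with $t\geq0$, let $\ell$ be a positive integer, and choose
$x\in A$ with $\alpha(x)=\ell t$. Apply \ref{Side} to $0\in\Pi_\alpha$ and to
$-\ell(t,t')\in\Pi_{-\alpha}$. This gives $-2r\leq\alpha(y)\leq\ell t'+2r$. As $\ell$
is arbitrary, $t'\geq0$. Using $g$ in place of $f$ we get the converse, so
\[
t\geq0\iff t'\geq0\qquad\text{for all }(t,t')\in H.
\]
A subgroup spanning $\RR^2$ meets every open quadrant. Hence the span of
$\Pi_\alpha$ is either $0$ or a line $t'=\lambda t$ with $\lambda>0$. By (\ref{Add}),
$\Pi_\alpha$ and $\Pi_\beta$ have the same span when
$\langle\alpha,\beta\rangle\neq0$. The span is therefore the same for all
$\alpha\in\Phi_j$. Let $\lambda_j$ be its slope, or $\lambda_j=1$ if it is $0$.

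Define $h_A:A\to A'$ as multiplication by $\lambda_j$ on $V_j$. Then $h_A(M)=M'$ for
every matched pair. The $\lambda_j$ do not depend on the origins, and $h_A$ is the
only affine map with this property and this linear part.

\step{Step 2. Gluing.}
Let $B$ be adjacent to $A$. The transports $\tau,\tau'$ are the identity on
half-apartments, so they respect the identifications of translation spaces and the
decomposition into factors. By (T) they give a bijection between the matched pairs
of $A$ and those of $B$. Hence $B$ has the same $\lambda_j$, and
$h_B=\tau'\circ h_A\circ\tau^{-1}$. The walls of $A\cap B$ and $A'\cap B'$ form a
matched pair, so $h_A(A\cap B)=A'\cap B'$. It follows that $h_A=h_B$ on $A\cap B$.

By \ref{Chain}, the $\lambda_j$ are the same for all apartments and the $h_A$ fit
together to a map $h:X\to Y$. It is onto, since every apartment of $Y$ is some $A'$.
Any two points of $X$ lie in an apartment, so $h$ multiplies the distance of their
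$j$-th coordinates by $\lambda_j$. This proves (i).

\step{Step 3. Distance from $f$.}
Suppose that $\Pi_\alpha=\{0\}$ for $\alpha\in\Phi_j$ in one apartment, and hence in
all. In each $A$, the walls with normal in $\Phi_j$ that occur in matched pairs then
single out a point $o_A$ in the $j$-th factor of $A$. A transport $A\to B$ maps
$o_A$ to $o_B$. It also fixes $o_A$, because it is either trivial on the $j$-th
factor or fixes a wall through $o_A$. So one point $o$ lies in all apartments of
$X_j$. Any two rays from $o$ then lie in a common apartment, which means that $X_j$
is the Euclidean cone over its boundary.

In the situation of (ii), each $\Pi_\alpha$ with $\alpha\in\Phi_j$ therefore contains
a progression $\ZZ\cdot(\delta,\lambda_j\delta)$ with $\delta>0$. Since $\Phi_j$ is
finite and transports preserve matched pairs, we can take $\delta\leq\delta_0$ with
$\delta_0$ independent of $\alpha$ and $A$. For $x,v,y$ as in \ref{Side}, let $t$ be
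the largest multiple of $\delta$ with $t\leq\alpha(x)$. Then
\[
\alpha(y)\geq\lambda_jt-2r\geq\alpha(h(x))-\lambda_j\delta_0-2r .
\]
This holds for all $\alpha\in\Phi_j=-\Phi_j$, so the $V_j$-component of $y-h(x)$ is
uniformly bounded. As $d(y,f_Y(x,v))\leq r$, we obtain (ii).

\step{Step 4. Uniqueness.}
The set $k(A)$ is an apartment by (E1), and equals $A'$ by \ref{Meet}. So
$k(A\cap B)=A'\cap B'$ for all $A,B$. In the coordinates of Step~1, $k$ therefore
maps $\{\alpha\geq t\}$ to $\{\alpha\geq t'\}$ whenever $(t,t')\in\Pi_\alpha$. In
particular it is linear and preserves all half-spaces $\{\alpha\geq0\}$. Being an
isometry for the rescaled metric, it acts on $V_j$ as a scalar $\mu_j$, the inverse
of the scaling factor of $Y_j$. So $k$ is a product of homotheties, and $k_j=h_j$ if
$\mu_j=\lambda_j$. This equality is forced if $\Pi_\alpha\neq\{0\}$ for
$\alpha\in\Phi_j$, which by Step~3 is the case in (ii).
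\qed
\end{Prop}

\section{Coarse equivalences of trees and of Euclidean buildings}

It remains to check (T). Leafless trees are the Euclidean buildings of dimension
$1$, and thickness at infinity means having at least three ends. For $m=0$ the
formula in \ref{ThmII} shows that $f_*=\partial f$, so the next result contains
Theorem~I.

\begin{Thm}
\label{ThmI}
Let $X,Y$ be leafless trees with at least three ends and let
$f:X\times\RR^m\to Y\times\RR^m$ be a coarse equivalence. Let $G$ act isometrically
on $X$ and $Y$, $2$-transitively on $\partial X$, and suppose that $f_*$ is
equivariant. Then $f_*$ is induced by an equivariant homothety $h:X\to Y$. If $X$ has
more than one branch point, then $h$ is unique and $d(f_Y(x,v),h(x))$ is bounded.

\proof
Identify the ends of the two trees by $f_*$. Adjacent apartments are lines $(a,b)$
and $(a,c)$. An element of the stabilizer $G_a$ shifts rays toward $a$ by a signed
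length in each tree. These two lengths define a homomorphism $\chi:G_a\to\RR^2$.

Choose $\gamma\in G_a$ with $\gamma b=c$. If $\chi(\gamma)\neq0$, then in one of the
trees the translates of a suitable ray under the powers of $\gamma$ form a
$\gamma$-invariant line. So $\gamma$ fixes an end $e\neq a$. Choose $\eta\in G_a$
with $\eta e=b$. Then $\gamma\eta\gamma^{-1}\eta^{-1}$ maps $b$ to $c$ and lies in the
kernel of $\chi$. We may thus assume that $\chi(\gamma)=0$. Now $\gamma$ fixes a ray
toward $a$ in each tree, so it induces the transport $(a,b)\to(a,c)$ in both. By
equivariance $G$ preserves matched pairs, and (T) follows.

Let $h$ be given by \ref{Rigid}. For $\gamma\in G$, the homothety
$\gamma^{-1}h\gamma$ also induces $f_*$ and has the same ratio, so it equals $h$ by
\ref{Rigid}(iii). A tree with two branch points is not a cone over its ends, so the
last claim follows from \ref{Rigid}(ii) and (iii).
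\qed
\end{Thm}

In higher dimensions no group is needed.

\begin{Lem}
\label{HigherRank}
If no irreducible factor of $X$ is a tree, then {\rm(T)} holds.

\proof
Let $A,B$ be adjacent, let $M$ be the wall of $A\cap B$, and let $(L,L')$ be a
matched pair of $A$.

\step{Step 1. {\rm(T)} holds if $L$ is not parallel to $M$.}
A panel of $\partial A$ lies in only one wall. So a panel at infinity of $L$ is not
at infinity of $M$, and either it or its opposite is interior to the root
$\partial A\cap\partial B$. Let $e$ be the chamber on this interior panel that lies
at infinity in the third half-apartment of the tripod defining $(L,L')$. Then
$L=M(A,e)$ and $L'=M(A',\phi e)$. Both chambers of $\partial B$ on the panel belong
to $\partial A$, so $e\notin\partial B$. Hence $(M(B,e),M(B',\phi e))$ is a matched
pair of $B$.

The apartments $A$ and $B$ coincide near each interior point of $A\cap B$. By
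(\ref{Local}), the walls $L$ and $M(B,e)$ therefore agree in the interior of
$A\cap B$. As $L$ meets this interior, $\tau L=M(B,e)$. In the same way
$\tau'L'=M(B',\phi e)$.

\step{Step 2. {\rm(R)} holds for nonparallel walls.}
The three transports in (\ref{Three}) fix the reflecting wall, and they map a wall
not parallel to it to another such wall. So Step~1 applies to each of them.

\step{Step 3. {\rm(T)} holds if $L$ is parallel to $M$.}
The normal of $M$ lies in an irreducible factor of dimension at least $2$. So there
is a matched pair $(Q,Q')$ of $A$ with $Q$ neither parallel nor orthogonal to $M$.
By Step~2, the pair $(\tilde L,\tilde L')=(s_QL,s_{Q'}L')$ is matched. No two of
$\tilde L$, $Q$ and $M$ are parallel. By Step~1, $(\tau Q,\tau'Q')$ and
$(\tau\tilde L,\tau'\tilde L')$ are matched pairs of $B$. By Step~2 in $B$, so is
\[
(s_{\tau Q}\,\tau\tilde L,\ s_{\tau'Q'}\,\tau'\tilde L')=(\tau L,\tau'L').
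\]
\qed
\end{Lem}

\begin{Thm}
\label{ThmIII}
Let $f:X\times\RR^m\to Y\times\RR^{m'}$ be a coarse equivalence, where $\partial X$
and $\partial Y$ are thick and $X$ has no tree factors. Then $m=m'$, and after
rescaling the irreducible factors of $Y$ there is an isometry $h=\prod h_j:X\to Y$
with $(h\times\id)_*=f_*$. On each factor $X_j$ that is not a Euclidean cone, $h_j$
is unique and at finite distance from the $Y_j$-coordinate of $f$. If no factor is a
cone, then $h$ is unique and $d(f_Y(x,v),h(x))$ is bounded on $X\times\RR^m$.

\proof
By \ref{ThmII} we have $m=m'$, and by \ref{HigherRank} we may apply \ref{Rigid}.
Dividing the metric of $Y_j$ by the ratio of $h_j$ makes $h$ an isometry. Since
$h(A)=A'$ for all $A$, the uniqueness in \ref{ThmII} gives $(h\times\id)_*=f_*$. The
remaining claims are \ref{Rigid}(ii) and (iii).
\qed
\end{Thm}

\end{document}
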